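\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\real}{Re}

\begin{document}

\title[Bergman kernels of arbitrary radial weights]{Optimal off-diagonal estimates for Bergman kernels of arbitrary radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an off-diagonal upper estimate for the Bergman kernel of an arbitrary radial weight on the unit disc, and for its derivatives, with constants independent of the weight. The majorant arises from the power series of the kernel on replacing $e^{ik\theta}$ by $e^{-|\theta|\rho(k)}$, where $\rho(k)$ is the scale on which the moments near the $k$-th one are almost geometric. Apart from the constant in the exponent, the estimate is optimal for every weight and at every point: it is attained by weights that change the Bergman norm by a factor at most $1+\e$.

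For doubling weights we recover a recent estimate of Pennanen, R\"atty\"a, Wang and Wu, and show that only the zeros of the kernel prevent it from being two-sided. We also characterize the radial Bergman spaces in which smoothness of the kernel off the boundary diagonal holds for all equivalent radial weights. For $\exp(-(1-|z|^2)^{-\alpha})$ this happens precisely when $\alpha<2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

The size of a Bergman kernel on the diagonal solves an extremal problem, and is therefore hardly affected when the norm of the space is replaced by an equivalent one. Away from the diagonal the size is the result of cancellation, and a small change of the weight may alter it drastically. Yet it is the off-diagonal behavior that is needed in the study of projections and of Toeplitz and Hankel operators. In this paper we determine, for every radial weight on the unit disc $\D$, how much off-diagonal decay survives the passage to equivalent radial weights.

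By a radial weight we mean a non-negative $\om\in L^1(\D)$ with $\om(z)=\om(|z|)$ which does not vanish almost everywhere on any annulus $\{r<|z|<1\}$. The Bergman space $A^2_\om$ consists of the analytic functions in $L^2(\om\,dA)$, where $dA$ is the normalized area measure. Its reproducing kernel is
$$
B^\om_a(z)=K_\om(\overline az),\qquad K_\om(\z)=\sum_{k=0}^\infty\frac{\z^k}{2\om_{2k+1}},\qquad \om_x=\int_0^1r^x\om(r)\,dr.
$$
Since $(B^\om_a)^{(n)}(z)=\overline a^nK^{(n)}_\om(\overline az)$ for $n\in\N_0=\N\cup\{0\}$, we state everything in terms of $K_\om$. Two radial weights are called \emph{equivalent} if they induce the same Bergman space, that is, if their odd moments are comparable.

We write $\om\in\DD$ if $\om_x\lesssim\om_{2x}$ for $x\ge1$. Pennanen, R\"atty\"a, Wang and Wu \cite[Theorem~1]{PRWW} proved that, for each $n\in\N_0$, a radial weight satisfies
\begin{equation}\label{eq:PRWW}
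|K_\om^{(n)}(\z)|\lesssim\frac{\kappa(\z)^{n+1}}{\om_{\kappa(\z)}},\qquad \kappa(\z)=\frac2{|1-\z|},\quad\z\in\D,
\end{equation}
if and only if $\om\in\DD$. They noted that the standard weights $(1-|z|^2)^\alpha$ attain this bound. Two questions remain: what replaces \eqref{eq:PRWW} outside $\DD$, and is the bound sharp for a given weight?

The standard weights suggest a way to proceed. For $\z=re^{i\theta}$ with $|\theta|\le\pi$ we have
$$
\frac1{|1-\z|^{\alpha+2}}\asymp\sum_{k=0}^\infty(k+1)^{\alpha+1}r^ke^{-|\theta|k},
$$
so the oscillation of $e^{ik\theta}$ has the same effect as the damping factor $e^{-|\theta|k}$. In general the $k$ in the exponent has to be replaced by
$$
\rho_\om(k)=\min\left\{h\in\N:\ h>k\ \text{ or }\ \om_{2(k-h)+1}\,\om_{2(k+h)+1}>2\,\om_{2k+1}^2\right\},\quad k\in\N_0.
$$
The moments are logarithmically convex, and $\rho_\om(k)$ is the distance from $k$ at which they cease to resemble a geometric sequence. For $n\in\N_0$ and $c>0$, define
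$$
E^\om_{n,c}(re^{i\theta})=\sum_{k=n}^\infty\frac{k!}{(k-n)!}\frac{r^{k-n}}{2\om_{2k+1}}\,e^{-c|\theta|\rho_\om(k)},\quad|\theta|\le\pi,
$$
with $\theta=0$ at the origin. On $[0,1)$ this is exactly $K^{(n)}_\om$. For $0<\e\le1$, let $\W_\e(\om)$ be the set of radial weights $\nu\ge\om$ such that
$$
\nu_{2k+1}\le(1+\e)\om_{2k+1},\quad k\in\N_0,
$$
or equivalently $\|f\|_{A^2_\nu}^2\le(1+\e)\|f\|^2_{A^2_\om}$ for all $f\in A^2_\om$. This is a closed subset of $L^1(\D)$, and hence a complete metric space. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $n\in\N_0$ and $0<\e\le1$. There exist constants $C=C(n)$ and $A=A(n,\e)$ such that the following statements hold for every radial weight $\om$:
\begin{enumerate}
\item[\rm(i)] $|K_\om^{(n)}(\z)|\le C\,E^\om_{n,1}(\z)$ for all $\z\in\D$;
\item[\rm(ii)] $\displaystyle A^{-1}E^\om_{n,A}(\z)\le\sup_{\nu\in\W_\e(\om)}|K_\nu^{(n)}(\z)|\le C\,E^\om_{n,1/3}(\z)$ for all $\z\in\D$;
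\item[\rm(iii)] if $Z\subset\D$ and $\Psi:Z\to(0,\infty)$ are such that $E^\om_{n,A}/\Psi$ is unbounded on $Z$, then $|K_\nu^{(n)}|/\Psi$ is unbounded on $Z$ for all $\nu$ in a dense $G_\delta$ subset of $\W_\e(\om)$.
\end{enumerate}
\end{theorem}

Equivalent weights have comparable functions $\rho$ by Lemma~\ref{lem:rho} below. Hence (i) gives $|K^{(n)}_\nu|\lesssim E^\om_{n,c}$ for each $\nu$ equivalent to $\om$, with some $c=c(\nu,\om)>0$. By (iii), every majorant that is valid for all these weights dominates a multiple of $E^\om_{n,A}$, even if its constant is allowed to depend on $\nu$. Thus Theorem~\ref{thm:main} identifies the best estimate that can be expressed in terms of the size of the moments, up to the constant in the exponent. The supremum in (ii) cannot be dropped, since kernels may have zeros \cite{Per}.

The proof is given in the next section. For (i) we show that the Mellin transform of $\om$ has no zeros up to a height of about $\rho_\om(k)$ above $k$, and then use Lindel\"of's method of summation by residues \cite{Lin}. Most of the work goes into the lower bound. We first find one index $k_0$ that accounts for the whole sum $E^\om_{n,A}(\z)$, and add to $\om$ two thin rings adapted to $k_0$. We then construct a differential operator in the masses of the two rings which removes the oscillation of the series near $k_0$ and suppresses the remaining terms. Statement (iii) follows by a category argument.

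The closest earlier result is \eqref{eq:PRWW}. Li and Wang \cite{LW} gave another proof of the cases of it needed for their solution of Dostani\'c's problem, and integral means of the kernels induced by $\DD$ were estimated earlier by Pel\'aez and R\"atty\"a \cite{PR}. For rapidly decreasing weights $e^{-2\phi}$, Asserda and Hichame \cite{AH} proved
\begin{equation}\label{eq:AH}
|B^\om_a(z)|\lesssim\frac{e^{\phi(a)+\phi(z)}}{\tau(a)\tau(z)}\,e^{-\sigma d(a,z)},\qquad\tau=(\Delta\phi)^{-1/2},
\end{equation}
where $d$ is the distance induced by $|dz|/\tau(z)$; see also \cite{AP,HLS}, and \cite{Ch91,MO} for the plane. The $\overline\partial$-methods behind \eqref{eq:AH} do not require the weight to be radial, but they need regularity assumptions on $\Delta\phi$, whereas the weights in Theorem~\ref{thm:main} may oscillate and vanish on large sets. The principle that off-diagonal decay is tied to the complex zeros of the Laplace transform of the weight appears in Christ's work \cite{Ch13}. The quotient of moments that defines $\rho_\om$ is used by R\"atty\"a and Wang \cite{RW} to decompose an arbitrary radial weight in the study of two-weight inequalities.

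Our first application shows that Theorem~\ref{thm:main} contains \eqref{eq:PRWW}, and turns that estimate into a two-sided one for each individual doubling weight.

\begin{corollary}\label{cor:doubling}
Let $\om$ be a radial weight, $n\in\N_0$ and $c>0$. Then the following statements are equivalent:
\begin{enumerate}
\item[\rm(i)] $\om\in\DD$;
\item[\rm(ii)] $\rho_\om(k)\asymp k+1$ for $k\in\N_0$;
\item[\rm(iii)] $E^\om_{n,c}(\z)\asymp\kappa(\z)^{n+1}/\om_{\kappa(\z)}$ for $\z\in\D$;
\item[\rm(iv)] there exist $\delta\in(0,1)$ and $N\in\N$ such that, for each $\z\in\D$, the function $K^{(n)}_\om$ continues analytically to the disc with center $\z$ and radius $\delta|1-\z|$, has at most $N$ zeros $\z_j$ there, counted with multiplicity, and
$$
|K_\om^{(n)}(\z)|\asymp\frac{\kappa(\z)^{n+1}}{\om_{\kappa(\z)}}\prod_j\frac{|\z-\z_j|}{|1-\z|}.
$$
\end{enumerate}
\end{corollary}

The implication from (ii) to (i) is a form of the rigidity principle for moments in \cite[Section~2]{LW}.

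By Kerzman's theorem \cite{Ker}, the Bergman kernel of a smooth strongly pseudoconvex domain is smooth up to the boundary away from the boundary diagonal. We next characterize the radial Bergman spaces in which this property holds regardless of the choice of the weight.

\begin{corollary}\label{cor:Kerzman}
Let $\om$ be a radial weight. Then the following statements are equivalent:
\begin{enumerate}
\item[\rm(i)] for each radial weight $\nu$ equivalent to $\om$, all derivatives of $K_\nu$ extend continuously to $\overline\D\setminus\{1\}$;
\item[\rm(ii)] for each radial weight $\nu$ equivalent to $\om$, the function $K_\nu$ is bounded on every radius of $\D$ other than $[0,1)$;
\item[\rm(iii)] $\log(1/\om_{2k+1})=o(\rho_\om(k))$ as $k\to\infty$.
\end{enumerate}
\end{corollary}

For exponential weights this reveals a threshold.

\begin{corollary}\label{cor:exp}
Let $\alpha>0$ and $\om(z)=\exp(-(1-|z|^2)^{-\alpha})$.
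\begin{enumerate}
\item[\rm(i)] If $\alpha<2$ and $q=\frac{2\alpha}{2-\alpha}$, then each radial weight $\nu$ equivalent to $\om$ satisfies
$$
\sup_{0<r<1}|K_\nu(re^{i\theta})|\le C\exp\left(C|\theta|^{-q}\right),\quad0<|\theta|\le\pi,
$$
for some $C=C(\nu)$. There exists such a weight $\nu$ for which $q$ cannot be replaced by a smaller number.
\item[\rm(ii)] If $\alpha\ge2$, then there exist a radial weight $\nu$ equivalent to $\om$ and $\theta_0>0$ such that $r\mapsto K_\nu(re^{i\theta})$ is unbounded for a dense set of $\theta\in(-\theta_0,\theta_0)$. For $\alpha>2$ one may take $\theta_0=\pi$.
\end{enumerate}
\end{corollary}

The estimate \eqref{eq:AH} does not detect this threshold. For $|a|=|z|=r$ we have $d(a,z)\lesssim(1-r)^{-\alpha/2}$, so the right-hand side of \eqref{eq:AH} grows like $\exp((1+o(1))(1-r^2)^{-\alpha})$ whatever the angle between $a$ and $z$ is.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and the corollaries in Section~\ref{sec:cor}. Section~\ref{sec:further} contains remarks on the scope of the method. As usual, $a\lesssim b$ means that $a\le Cb$ for a constant $C$ independent of the variables, and $a\asymp b$ means that $a\lesssim b\lesssim a$. In Section~\ref{sec:proof} all constants depend only on $n$, unless otherwise indicated.

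\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix a radial weight $\om$, write $\rho=\rho_\om$, and set
$$
L(z)=2\int_0^1s^{2z+1}\om(s)\,ds=\int_0^\infty e^{-zt}\,d\mu(t),\quad\real z\ge0,
$$
where $t=\log(1/s^2)$. Then $L(k)=2\om_{2k+1}$, and $L$ decreases strictly to zero on $[0,\infty)$. The function $\Lambda=\log L$ is convex there, and $\Lambda''(x)$ is the variance of $t$ with respect to the probability measure $d\mu_x=e^{-xt}d\mu/L(x)$. Since the support of $\om$ reaches the boundary, $\Lambda(x)/x\to0$, and hence $\Lambda'(x)\to0$, as $x\to\infty$. For $0\le h\le x$, put
\begin{equation}\label{eq:tent}
\Delta(x,h)=\Lambda(x+h)+\Lambda(x-h)-2\Lambda(x)=\int_{x-h}^{x+h}(h-|s-x|)\Lambda''(s)\,ds.
\end{equation}
This is an increasing convex function of $h$, and $\rho(k)-1$ is the largest integer $h\le k$ with $\Delta(k,h)\le\log2$.

\begin{lemma}\label{lem:rho}
The function $\rho$ has the following properties:
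\begin{enumerate}
\item[\rm(a)] $1\le\rho(k)\le k+1$, $|\rho(k+1)-\rho(k)|\le1$, and $\rho(k)\to\infty$ as $k\to\infty$;
\item[\rm(b)] if $\rho(k)\ge3$, $|x-k|\le1$ and $|y|\le\rho(k)-2$, then
$$
\Lambda''(x)\le(\rho(k)-2)^{-2}\quad\text{and}\quad|L(x+iy)|\ge L(x)/2;
$$
\item[\rm(c)] if $j\in\N$ and $\nu$ is a radial weight with $1\le\nu_{2k+1}/\om_{2k+1}\le2^j$ for all $k$, then $\rho_\nu\ge\rho_\om/(2j+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:tent}, $\Delta(x,h-1)\le\Delta(k,h)$ when $|x-k|\le1$ and $1\le h\le k$. This gives the Lipschitz bound in (a). Further, $\Delta(k,h)\to0$ for fixed $h$ because $\Lambda'(x)\to0$, and so $\rho(k)\to\infty$.

In (b), let $h=\rho(k)-2$, so that $\Delta(x,h)\le\log2$. Let $\bar t$ be the mean of $\mu_x$ and $X_\pm=\int e^{\pm h(t-\bar t)}d\mu_x$. Then $X_\pm\ge1$ and $X_+X_-=e^{\Delta(x,h)}\le2$. Hence
$$
2+h^2\Lambda''(x)\le X_++X_-\le1+X_+X_-\le3,
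$$
and consequently
$$
\frac{|L(x+iy)|}{L(x)}\ge\int\cos(y(t-\bar t))\,d\mu_x\ge1-\frac{y^2\Lambda''(x)}2\ge\frac12.
$$

In (c), let $h=\rho_\om(k)-1$. The quantity \eqref{eq:tent} formed with $\nu$ is at most $(2j+1)\log2$ at $(k,h)$. By convexity it is at most $\log2$ at $(k,\lfloor h/(2j+1)\rfloor)$. Thus $\rho_\nu(k)\ge\lfloor h/(2j+1)\rfloor+1\ge(h+1)/(2j+1)$.
\end{proof}

The point $\z=0$ is trivial and $K_\om$ has real coefficients, so from now on $\z=re^{i\theta}$ with $0<r<1$ and $0\le\theta\le\pi$. Write
$$
p(z)=\prod_{j=0}^{n-1}(z-j),\qquad F(k)=\frac{p(k)r^{k-n}}{L(k)},\quad k\ge n.
$$
Then $p(k)\asymp(k+1)^n$ for $k\ge n$, and
$$
K_\om^{(n)}(\z)=\sum_{k\ge n}F(k)e^{i(k-n)\theta},\qquad E^\om_{n,c}(\z)=\sum_{k\ge n}F(k)e^{-c\theta\rho(k)}.
$$

\medskip

\noindent\emph{Proof of Theorem~\ref{thm:main}(i).}
Let $G=\{k:\rho(k)\ge n+3\}$. Each $k\in G$ satisfies $k\ge n+2$, and $L$ has no zeros on the rectangle
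$$
R_k=\{x+iy:|x-k|\le\tfrac12,\ |y|\le\rho(k)-2\}
$$
by Lemma~\ref{lem:rho}(b). The residue theorem gives
$$
F(k)e^{i(k-n)\theta}=\int_{\partial R_k}H(z)\,dz,\qquad H(z)=\frac{p(z)e^{(z-n)(\log r+i\theta)}}{L(z)(e^{2\pi iz}-1)}.
$$
Let $z=x+iy\in\partial R_k$. Either $x$ is a half-integer or $|y|\ge1$, and therefore $|e^{2\pi iz}-1|\ge\frac12\max\{1,e^{-2\pi y}\}$. Moreover, $|p(z)|\lesssim p(k-1)$ and $|L(z)|\ge L(x)/2$. Since $\Lambda''\le1$ on $[k-1,k+1]$, the quotient $r^x/L(x)$ is at most $e^{1/8}$ times the larger of its values at the two integers adjacent to $x$. As $\theta\le2\pi-\theta$, we obtain
\begin{equation}\label{eq:H}
|H(z)|\lesssim\big(F(k-1)+F(k)+F(k+1)\big)e^{-\theta|y|},\quad z\in\partial R_k.
\end{equation}

Sum the integrals over those $k\in G$ with $k\le N$. The common parts of the vertical sides cancel, and the integral over the right side of $R_N$ tends to zero as $N\to\infty$ by \eqref{eq:H}. Hence
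\begin{equation}\label{eq:contour}
K_\om^{(n)}(\z)=\sum_{k\ge n,\ k\notin G}\frac{p(k)\z^{k-n}}{L(k)}+\sum_{k\in G}\int_{\Gamma_k}H(z)\,dz,
\end{equation}
where $\Gamma_k$ is the part of $\partial R_k$ not shared with another rectangle. The half-heights of adjacent rectangles differ by at most one, and $\rho(k)=n+3$ if a neighbor of $k\in G$ lies outside $G$. Thus $\Gamma_k$ has length at most $C$, and $|y|\ge\rho(k)-C$ on it. By \eqref{eq:H} and Lemma~\ref{lem:rho}(a), the second sum in \eqref{eq:contour} is dominated by $E^\om_{n,1}(\z)$. So is the first one, because $\theta\rho(k)\le\pi(n+2)$ for $k\notin G$.\hfill$\Box$

\medskip

We turn to the lower bounds. The sequence $\phi=-\log F$ is convex on $\{k\ge n\}$, and so is $\phi-\Lambda$. Put $d(k)=\phi(k+1)+\phi(k-1)-2\phi(k)\ge0$ for $k>n$. We shall use three facts:
\begin{gather}
k-h\ge n,\quad\phi(k+h)+\phi(k-h)-2\phi(k)\le\log2\quad\Longrightarrow\quad\rho(k)>h,\label{eq:F1}\\
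\rho(k)\ge2n+3\quad\Longrightarrow\quad d(k)\lesssim\rho(k)^{-2},\label{eq:F2}\\
\rho(k)F(k)\lesssim\sum_{j\ge n,\ |j-k|<\rho(k)}F(j),\quad k\ge n.\label{eq:F3}
\end{gather}
The first holds because $\phi-\Lambda$ is convex. The second follows from Lemma~\ref{lem:rho}(b) and the bound $(-\log p)''\le n(k-n)^{-2}$ on $[k-1,k+1]$. For the third, let $0\le h<\rho(k)/(n+1)$ be an integer. Then $(n+1)h\le k$, so $k-h\ge n$ and $p(k-h)\gtrsim p(k)$. Since $\Delta(k,h)\le\log2$, we get $F(k+h)F(k-h)\gtrsim F(k)^2$. Hence $F(k+h)+F(k-h)\gtrsim F(k)$, and we sum over $h$.

The next lemma selects an index which carries the whole majorant and at which $F$ is not too steep.

\begin{lemma}\label{lem:select}
For each $A\ge1$ there exists $k_0=k_0(\om,n,A,\z)\ge n$ such that
\begin{equation}\label{eq:slope}
F(k)\le2F(k_0)e^{\theta|k-k_0|},\quad k\ge n,
\end{equation}
and
\begin{equation}\label{eq:carry}
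E^\om_{n,A+1}(\z)\le C(n,A)\,\rho(k_0)F(k_0)e^{-A\theta\rho(k_0)}.
\end{equation}
\end{lemma}

\begin{proof}
In this proof constants may also depend on $A$, and intervals consist of integers. Let $k_*$ be a point where $F$ is largest, and let $w$ be the number of points in the interval $I=\{k\ge n:F(k)\ge F(k_*)/\sqrt2\}$. By convexity, $F(k)\le F(k_*)2^{-|k-k_*|/(2w)}$ for $|k-k_*|\ge w$, and so $\sum_kF(k)\lesssim wF(k_*)$.

Assume first that $\theta w\le2$. Let $h=\lfloor(w-1)/2\rfloor$, and choose $k_0$ with $[k_0-h,k_0+h]\subset I$. Then \eqref{eq:slope} is clear. We have $\rho(k_0)\ge w/2$ by \eqref{eq:F1} and $\rho(k_0)\lesssim w$ by \eqref{eq:F3}. In particular $\theta\rho(k_0)\lesssim1$, and \eqref{eq:carry} follows.

Assume now that $\theta w>2$. Let $J$ be the largest interval, possibly unbounded, which contains $k_*$ and on which consecutive values of $\phi$ differ by at most $\theta$. By convexity, each $k_0\in J$ satisfies \eqref{eq:slope}. If $k$ lies beyond an endpoint $b$ of $J$, then
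\begin{equation}\label{eq:beyond}
F(k)\le F(b)e^{-\theta|k-b|}.
\end{equation}
Hence $I\setminus J$ has at most $(\log2)/\theta$ points, and $J$ has more than $1/\theta$ points. Let
$$
Q=\max_{k\in J}\rho(k)F(k)e^{-A\theta\rho(k)},
$$
and let $k_0$ be a point where the maximum is attained. We have to show that $E^\om_{n,A+1}(\z)\lesssim Q$.

We begin with the pointwise bound
\begin{equation}\label{eq:point}
F(k)\lesssim\theta Qe^{A\theta\rho(k)},\quad k\in J.
\end{equation}
Let $h=\lfloor1/(4\theta)\rfloor$. Since $J$ has at least $2h+1$ points, there is $j$ with $|j-k|\le h$ and $[j-h,j+h]\subset J$. As $2\theta h<\log2$, \eqref{eq:F1} gives $\rho(j)\ge h+1\ge1/(4\theta)$. Moreover, $\rho(j)\le\rho(k)+h$ and $F(k)\le e^{1/4}F(j)$. Thus \eqref{eq:point} follows from $\rho(j)F(j)e^{-A\theta\rho(j)}\le Q$.

By \eqref{eq:point}, the terms of $E^\om_{n,A+1}(\z)$ with $k\in J$ contribute at most a constant times $Q\sum_{k\in J}\theta e^{-\theta\rho(k)}$. We claim that this last sum is bounded. If $[k-\rho(k),k+\rho(k)]\not\subset J$, then $\rho(k)>|k-b|$ for an endpoint $b$ of $J$, and these $k$ give a bounded contribution. For the other $k\in J$, \eqref{eq:F1} yields
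$$
\log2<\phi(k+\rho(k))+\phi(k-\rho(k))-2\phi(k)\le\rho(k)\sum_{|j-k|<\rho(k)}d(j),
$$
and hence
$$
\theta e^{-\theta\rho(k)}\lesssim e^{-\theta\rho(k)/2}\sum_{|j-k|<\rho(k)}d(j)\le\sum_{j:\ j\pm1\in J}d(j)e^{-\theta|j-k|/2}.
$$
Since $\sum_{j\pm1\in J}d(j)\le2\theta$ and $\sum_ke^{-\theta|j-k|/2}\lesssim1/\theta$, the claim follows.

It remains to consider the terms beyond an endpoint $b$ of $J$. By \eqref{eq:beyond} their sum is at most $F(b)/\theta$, so it suffices to prove $F(b)\lesssim\theta Q$. We treat the right endpoint, for which $\phi(b+1)-\phi(b)>\theta$; the left one is symmetric. Let $M=M(n,A)\ge\pi(2n+3)$ be large. Suppose that $k\ge k_*-1$ and
\begin{equation}\label{eq:walk}
\rho(j)>\frac{b-j}{2A}+\frac M\theta
\end{equation}
for all $j$ with $k<j\le b$. By \eqref{eq:F2},
$$
\sum_{k<j\le b}d(j)\le C(n)\sum_{l=0}^\infty\left(\frac l{2A}+\frac M\theta\right)^{-2}\le C(n)\frac{\pi+2A}M\,\theta\le\frac\theta2
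$$
if $M$ is large enough. Therefore $\phi(j)-\phi(j-1)>\theta/2$ for $k<j\le b$. This is impossible for $j=k_*$, so \eqref{eq:walk} fails at some point of $[k_*,b]$. Let $k$ be the largest such point. The preceding argument and \eqref{eq:point} now give
$$
F(b)e^{\theta(b-k)/2}\le F(k)\lesssim\theta Qe^{A\theta\rho(k)}\le\theta Qe^{\theta(b-k)/2+AM},
$$
as required.
\end{proof}

The moments of a measure carried by a circle form a geometric sequence. We next place two such sequences below $L$.

\begin{lemma}\label{lem:rings}
Let $k_0\in\N_0$, $\rho_0=\rho(k_0)$ and $\gamma=\frac{\log2}{2\rho_0}$. There exists $t>0$ such that the sequences
$$
T_1(k)=\frac{L(k_0)}{\sqrt2}e^{-t(k-k_0)},\qquad T_2(k)=T_1(k)e^{-\gamma(k-k_0)}
$$
satisfy $T_j(k)\le L(k)$ for all $k\in\N_0$, and $T_j(k)\ge L(k)/4$ for $|k-k_0|<\rho_0$. Moreover, $T_j(0)\to0$ as $k_0\to\infty$.
\end{lemma}

\begin{proof}
Let $t_0=\Lambda(k_0)-\Lambda(k_0+1)$ and $\psi(k)=\Lambda(k)-\Lambda(k_0)+t_0(k-k_0)$, with $\psi(k)=\infty$ for $k<0$. The sequence $\psi$ is convex and non-negative, and vanishes at $k_0$. By the definition of $\rho_0$, we have $\psi(k)\le\log2$ for $|k-k_0|<\rho_0$, and $\psi(k_0+\sigma\rho_0)>\gamma\rho_0=\log\sqrt2$ for some $\sigma\in\{-1,1\}$. Convexity then gives
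$$
\sigma\gamma(k-k_0)\le\psi(k)+\log\sqrt2,\quad k\in\N_0.
$$
Hence the two geometric sequences
$$
2^{-1/2}L(k)e^{-\psi(k)}\quad\text{and}\quad2^{-1/2}L(k)e^{-\psi(k)+\sigma\gamma(k-k_0)}
$$
obey the asserted inequalities. Their decay rates are $t_0$ and $t_0-\sigma\gamma$, and both are positive because $L(k)\to0$. We let $t$ be the smaller one.

Finally, $T_j(0)\le L(l)e^{(t_0+\gamma)l}$ for each $l\in\N$. Here $t_0+\gamma\to0$ as $k_0\to\infty$, and $L(l)$ is arbitrarily small for large $l$.
\end{proof}

The following lemma is the key to the lower bounds.

\begin{lemma}\label{lem:key}
Let $k_0\ge n$ satisfy \eqref{eq:slope}, and let $u_j=T_j/L$ with $T_j$ and $\rho_0$ as in Lemma~\ref{lem:rings}. For $v:\N_0\to[0,1]$ and $\tau=(\tau_1,\tau_2)\in[0,\frac12]^2$, define
$$
g(\tau)=\sum_{k\ge n}\frac{F(k)e^{i(k-k_0)\theta}}{1+v(k)+\tau_1u_1(k)+\tau_2u_2(k)}.
$$
There exists $C_1=C_1(n)\ge1$ such that, for all $0<\e\le1$,
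$$
\max_{\tau\in[0,\e/2]^2}|g(\tau)|\ge(\e/2)^{C_1(1+\theta\rho_0)}\rho_0F(k_0).
$$
\end{lemma}

\begin{proof}
Write $s=1+\theta\rho_0$, $y=y(k)=\gamma(k-k_0)/2$ and $\lambda=2\theta/\gamma\le6s$. Then $\theta(k-k_0)=\lambda y$ and $u_1/u_2=e^{2y}$. Since $u_1,u_2\le1$, we have
$$
u_1u_2\le e^{-2|y|},\qquad\frac{u_1-u_2}{u_1+u_2}=\tanh y.
$$

The function $\exp(-i\lambda\artanh X)=\sum_jc_jX^j$ is bounded by $e^{\pi\lambda/4}$ in the unit disc, and so $|c_j|\le e^{\pi\lambda/4}$. Therefore there is $N\le Cs$ such that $q(X)=\sum_{j\le N}c_jX^j$ satisfies $|q(\tanh y)-e^{-i\lambda y}|\le\frac12$ for $|y|\le6$. In particular,
\begin{equation}\label{eq:positive}
\real\big(e^{i\lambda y}q(\tanh y)\big)\ge\tfrac12,\quad|y|\le6.
\end{equation}
For an integer $m\ge\max\{1,\lambda\}$, to be chosen below, consider the homogeneous polynomial
$$
P(X_1,X_2)=(X_1X_2)^m\sum_{j=0}^Nc_j(X_1-X_2)^j(X_1+X_2)^{N-j}
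$$
of degree $D=2m+N$. The moduli of its coefficients add up to at most $2^N(N+1)e^{\pi\lambda/4}\le e^{Cs}$. At the point $(u_1,u_2)=(u_1(k),u_2(k))$ we have
$$
P(u_1,u_2)=(u_1u_2)^m(u_1+u_2)^Nq(\tanh y),\qquad|P(u_1,u_2)|\le e^{Cs-2m|y|}.
$$
Termwise differentiation gives
$$
S(\tau):=\frac{(-1)^D}{D!}P(\partial_{\tau_1},\partial_{\tau_2})g(\tau)=\sum_{k\ge n}\frac{F(k)e^{i\lambda y}P(u_1,u_2)}{(1+v+\tau_1u_1+\tau_2u_2)^{D+1}},
$$
and the base in the denominator lies between $1$ and $3$.

By \eqref{eq:positive}, all terms with $|y|\le6$ have positive real part. They include the terms with $|k-k_0|<\rho_0$, for which $u_1,u_2\ge1/4$. By \eqref{eq:F3}, the real parts of the latter add up to at least
$$
\tfrac12\,16^{-m}2^{-N}3^{-D-1}\sum_{k\ge n,\ |k-k_0|<\rho_0}F(k)\ge e^{-C_2s}144^{-m}\rho_0F(k_0).
$$
By \eqref{eq:slope} and $m\ge\lambda$, the moduli of the terms with $|y|>6$ add up to at most
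$$
2e^{Cs}F(k_0)\sum_{k:\ |y|>6}e^{-m|y|}\le e^{C_2s}e^{-6m}\rho_0F(k_0).
$$
Here $C_2$ depends only on $n$. Since $e^6>2\cdot144$, we can choose $m\le Cs$ so that the second quantity is at most half of the first. Then $D\le Cs$, and
\begin{equation}\label{eq:S}
\real S(\tau)\ge e^{-Cs}\rho_0F(k_0),\quad\tau\in[0,\tfrac12]^2.
\end{equation}

To return from $S$ to $g$, we average against an iterated convolution of indicator functions, a standard device \cite[Section~1.3]{Hor}. Let $\tau_1$ and $\tau_2$ be independent random variables, each a sum of $D$ independent variables uniformly distributed on $[0,\e/(2D)]$. Averaging over one summand turns one derivative into a difference quotient. Hence the mean of each partial derivative of $g$ of order $D$ has modulus at most $(4D/\e)^D\max|g|$, the maximum being taken over $[0,\e/2]^2$. Together with \eqref{eq:S} and $D!\ge(D/e)^D$, this gives
$$
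e^{-Cs}\rho_0F(k_0)\le e^{Cs}(4e/\e)^D\max|g|,
$$
and the lemma follows.
\end{proof}

We now interpret $g$ in terms of kernels. A sequence $T(k)=ae^{-tk}$ with $a\ge0$ and $t>0$ consists of the moments $\int|z|^{2k}$ of the mass $a$ spread evenly over the circle $|z|=e^{-t/2}$. Spreading this mass over a thin annulus just inside the circle gives a radial function whose moments are at most $T(k)$, and tend to $T(k)$ as the annulus shrinks. Let $\nu\in\W_1(\om)$ and $v(k)=\nu_{2k+1}/\om_{2k+1}-1$. By dominated convergence, $|g(\tau)|$ is a limit of numbers $|K^{(n)}_{\nu+\eta}(\z)|$, where each $\eta\ge0$ is radial and
\begin{equation}\label{eq:eta}
2\eta_{2k+1}\le\tau_1T_1(k)+\tau_2T_2(k),\quad k\in\N_0.
\end{equation}
Note that $2\eta_1=\|\eta\|_{L^1}$.

\medskip

\noindent\emph{Proof of Theorem~\ref{thm:main}(ii).}
If $\nu\in\W_\e(\om)$, then $\nu_{2k+1}\ge\om_{2k+1}$, and $\rho_\nu\ge\rho_\om/3$ by Lemma~\ref{lem:rho}(c). Thus the upper bound follows from (i).

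For the lower bound, put $A_1=C_1\log(4/\e)$, and let $k_0$ be given by Lemma~\ref{lem:select} with $A_1$ in place of $A$. If $\tau\in[0,\e/2]^2$ and $\eta$ satisfies \eqref{eq:eta}, then $\om+\eta\in\W_\e(\om)$. Lemma~\ref{lem:key} with $v=0$ and \eqref{eq:carry} therefore yield
$$
\sup_{\nu\in\W_\e(\om)}|K^{(n)}_\nu(\z)|\ge e^{-A_1(1+\theta\rho_0)}\rho_0F(k_0)\ge\frac{E^\om_{n,A_1+1}(\z)}{C(n,\e)}.
$$
Since $E^\om_{n,c}$ decreases in $c$, we may take $A=\max\{A_1+1,C(n,\e)\}$.\hfill$\Box$

\medskip

\noindent\emph{Proof of Theorem~\ref{thm:main}(iii).}
We may assume that $0\notin Z$. For fixed $\z$, the map $\nu\mapsto K_\nu^{(n)}(\z)$ is continuous on $\W_\e(\om)$ by dominated convergence. Hence the sets
$$
Y_M=\{\nu\in\W_\e(\om):|K_\nu^{(n)}|\le M\Psi\text{ on }Z\},\quad M\in\N,
$$
are closed. By Baire's theorem it suffices to show that they have empty interior. Suppose that $Y_M$ has an interior point.

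The weights $\nu$ for which $\nu-\om$ has compact support in $\D$ and $v(k)=\nu_{2k+1}/\om_{2k+1}-1$ satisfies $\sup_kv(k)<\e$ are dense in $\W_\e(\om)$. So there exist such a $\nu$ and $\delta>0$ for which $v\le\e-\delta$ and all members of $\W_\e(\om)$ within distance $\delta$ of $\nu$ lie in $Y_M$. Since $v(k)\to0$, there is $k_1$ with $v(k)\le\e/2$ for $k\ge k_1$. Put $\delta'=\delta\min\{1,L(k_1)\}$. By considering $k<k_1$ and $k\ge k_1$ separately, we see that $\nu+\eta\in Y_M$ for each radial $\eta\ge0$ such that
\begin{equation}\label{eq:admissible}
\|\eta\|_{L^1}\le\delta'\quad\text{and}\quad\eta_{2k+1}\le\tfrac\e2\,\om_{2k+1},\quad k\in\N_0.
\end{equation}
By Lemma~\ref{lem:rings} there is $k_2$ such that $T_1(0)+T_2(0)\le\delta'$ whenever $k_0\ge k_2$.

Let $\z\in Z$, and choose $k_0$ as in the proof of (ii). If $k_0\ge k_2$, then \eqref{eq:eta} implies \eqref{eq:admissible} for $\tau\in[0,\e/4]^2$, and Lemma~\ref{lem:key} gives
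$$
M\Psi(\z)\ge e^{-A_1(1+\theta\rho_0)}\rho_0F(k_0).
$$
If $k_0<k_2$, then \eqref{eq:eta} implies \eqref{eq:admissible} for $\tau\in[0,\e'/2]^2$, where $\e'=\min\{\e/2,\delta'/L(0)\}$. Since now $\rho_0\le k_2$, the same lemma gives
$$
M\Psi(\z)\ge(\e'/2)^{C_1(1+\pi k_2)}\rho_0F(k_0).
$$
In both cases \eqref{eq:carry} shows that $E^\om_{n,A}(\z)\le C\Psi(\z)$ with $C$ independent of $\z\in Z$. This contradicts the hypothesis.\hfill$\Box$

\section{Proofs of Corollaries}\label{sec:cor}

We keep the notation of Section~\ref{sec:proof}, but constants may now depend on the weights.

\medskip

\noindent\emph{Proof of Corollary~\ref{cor:doubling}.}
If $\om\in\DD$, then $\Delta(k,\lfloor k/2\rfloor)\le\Lambda(k/2)-\Lambda(k)\le C$, and (ii) follows from the convexity of $\Delta(k,\cdot)$. Conversely, (ii) and Lemma~\ref{lem:rho}(b) give $\Lambda''(x)\lesssim x^{-2}$ for large $x$. Since $\Lambda'(x)\to0$, we get $-\Lambda'(x)\lesssim1/x$, and hence $\om\in\DD$. Each of (iii) and (iv) implies \eqref{eq:PRWW}, the former by Theorem~\ref{thm:main}(i), and therefore implies (i) by \cite[Theorem~1]{PRWW}.

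Assume now (i) and (ii), say $b(k+1)\le\rho(k)\le k+1$ with $0<b\le1$. Iterating the doubling condition, we find $\beta>0$ such that $\om_x\lesssim(y/x)^\beta\om_y$ for $1\le x\le y$. It follows that
\begin{equation}\label{eq:diag}
\sum_{k\ge n}\frac{p(k)e^{-(k-n)t}}{L(k)}\asymp\frac{x^{n+1}}{\om_x},\qquad x=1+\frac1t,\quad t>0.
\end{equation}
Indeed, the upper bound comes from $1/L(k)\lesssim(1+k/x)^\beta/\om_x$. The lower bound comes from the terms with $x\le k-n\le2x$ if $t\le1$, and from the first term otherwise. Now $E^\om_{n,c}(re^{i\theta})$ lies between constant multiples of the sums \eqref{eq:diag} with $t=\log\frac1r+c|\theta|$ and $t=\log\frac1r+bc|\theta|$. In both cases $x\asymp\kappa(re^{i\theta})$, and (iii) follows.

To prove (iv), consider the domain
$$
\Omega=\{re^{i\theta}:|\theta|\le\pi,\ 0\le r<e^{b|\theta|/2}\}.
$$
The curves $\Gamma_k$ in \eqref{eq:contour} do not depend on $\z$, and each term there is analytic in $\log\z$. The bound \eqref{eq:H} holds for all $r>0$ and $0<\theta<2\pi$, provided $\theta$ is replaced by $\min\{\theta,2\pi-\theta\}$. Therefore \eqref{eq:contour} continues $K_\om^{(n)}$ analytically to $\Omega$, where it is dominated by \eqref{eq:diag} with $t=\log\frac1r+b|\theta|$. Observe that $\min\{1,t\}\asymp|1-re^{i\theta}|$ in $\Omega$.

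Choose $\delta\in(0,1/8)$ so that $\Omega$ contains the disc with center $\xi$ and radius $4\delta|1-\xi|$ for every $\xi\in\D$. Fix $\z\in\D$, and write $\ell=|1-\z|$ and $U=\kappa(\z)^{n+1}/\om_{\kappa(\z)}$. Join $\z$ to $1-\ell$ along the circle $|1-\xi|=\ell$ inside $\D$, and continue along the real axis to $\z^*=1-\ell/2\in(0,1)$. This path has length $\lesssim\ell$, and $|K_\om^{(n)}|\lesssim U$ on the above discs centered at its points. Moreover, $K_\om^{(n)}(\z^*)\asymp U$ by (iii). Applying the three circles theorem along a chain of boundedly many discs, we find a point within distance $\delta\ell/2$ of $\z$ at which $|K_\om^{(n)}|\gtrsim U$.

Thus, for a suitable constant $C$, the function $f(w)=K_\om^{(n)}(\z+\delta\ell w)/(CU)$ is bounded by $1$ for $|w|<4$, and $|f(w_0)|\gtrsim1$ for some $|w_0|\le1/2$. By Jensen's formula, $f$ has boundedly many zeros $w_j$ in $\D$. Let $\mathfrak b$ be their Blaschke product. The function $-\log|f/\mathfrak b|$ is non-negative and harmonic in $\D$, and it is at most a constant at $w_0$. By Harnack's inequality the same is true at the origin. Hence $|f(0)|\asymp|\mathfrak b(0)|=\prod_j|w_j|$, which is (iv).\hfill$\Box$

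\medskip

\noindent\emph{Proof of Corollary~\ref{cor:Kerzman}.}
Assume (iii). Lemma~\ref{lem:rings} with $k_0=k$ gives $T_2(0)\le L(0)$, and therefore
$$
\frac{k\log2}{2\rho(k)}\le\log\frac{\sqrt2L(0)}{L(k)}=o(\rho(k)).
$$
Thus $\rho(k)\ge\sqrt k$ for large $k$. Using (iii) once more, we see that $\sum_kk^ne^{-c\rho(k)}/L(k)$ converges for all $n\in\N_0$ and $c>0$. If $\nu$ is equivalent to $\om$, then Theorem~\ref{thm:main}(i) and Lemma~\ref{lem:rho}(c) show that each derivative of $K_\nu$ is bounded on each sector $\{re^{i\theta}:0\le r<1,\ \theta_0\le|\theta|\le\pi\}$ with $\theta_0>0$. This gives (i), and (i) trivially implies (ii).

If (iii) fails, then there is $c>0$ such that $\log(1/L(k))\ge c\rho(k)$ for infinitely many $k$. Let $A=A(0,1)$ and $0<\theta<\min\{\pi,c/A\}$. Then $E^\om_{0,A}(re^{i\theta})\to\infty$ as $r\to1^-$. Theorem~\ref{thm:main}(iii), applied to this radius with $\Psi=1$, shows that (ii) fails.\hfill$\Box$

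\medskip

\noindent\emph{Proof of Corollary~\ref{cor:exp}.}
Put $a=\frac\alpha{\alpha+1}$ and $b=\frac{\alpha+2}{2\alpha+2}$. The measure $\mu_x$ has density proportional to $e^{-V_x}$, where $V_x(t)=(x+1)t+(1-e^{-t})^{-\alpha}$. This function is convex, and $V_x''(t)\asymp t^{-\alpha-2}$ for $t\le1$. For large $x$ its minimum is attained at a point $t_x\asymp x^{-1/(\alpha+1)}$. Let $\ell_x=t_x^{1+\alpha/2}=o(t_x)$. Then $V_x(t)-V_x(t_x)$ is comparable to $(t-t_x)^2/\ell_x^2$ for $|t-t_x|\le\ell_x$, and by convexity it is $\gtrsim|t-t_x|/\ell_x$ elsewhere. Hence the variance of $\mu_x$ satisfies $\Lambda''(x)\asymp\ell_x^2\asymp x^{-2b}$. By \eqref{eq:tent} and two integrations,
$$
\rho(k)\asymp k^b,\qquad\log\frac1{L(k)}\asymp k^a,\qquad k\to\infty.
$$

If $\alpha<2$, then $a<b$ and $a/(b-a)=q$. For each $\nu$ equivalent to $\om$, Theorem~\ref{thm:main}(i) and Lemma~\ref{lem:rho}(c) give
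$$
|K_\nu(re^{i\theta})|\lesssim\sum_{k=0}^\infty\exp\left(Ck^a-c|\theta|k^b\right)\lesssim|\theta|^{-1/b}\exp\left(C'|\theta|^{-q}\right),
$$
which proves the upper bound in (i). Let $A=A(0,1)$. A single term with $k$ close to a small multiple of $\theta^{-1/(b-a)}$ shows that $\sup_rE^\om_{0,A}(re^{i\theta})\ge\exp(2c_0\theta^{-q})$ for some $c_0>0$ and all small $\theta>0$. Now apply Theorem~\ref{thm:main}(iii) with $Z=\{re^{i\theta}:0<r<1,\ 0<\theta<1\}$ and $\Psi(re^{i\theta})=\exp(c_0\theta^{-q})$. The resulting weights $\nu$ show that $q$ cannot be lowered.

If $\alpha>2$, then $a>b$, and $E^\om_{0,A}$ is unbounded on every radius. If $\alpha=2$, then $a=b$, and the same holds for all radii with $|\theta|$ small. Apply Theorem~\ref{thm:main}(iii) with $\Psi=1$ to a countable dense family of these radii, and intersect the resulting dense $G_\delta$ sets.\hfill$\Box$

\section{Further discussion}\label{sec:further}

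The results carry over to the unit ball of $\C^d$. The Bergman kernel of a radial weight there is a constant multiple of
$$
\sum_{k=0}^\infty\frac{(k+d-1)!}{k!\,\om_{2k+2d-1}}\langle z,a\rangle^k=2K_\om^{(d-1)}(\langle z,a\rangle),
$$
provided $\om_1<\infty$, so that $\om$ is also a weight on the disc. Thus Theorem~\ref{thm:main} with $n=d-1$ gives the optimal estimate in the ball. Likewise, the harmonic Bergman kernel of the disc equals $2\real K_\om(\overline az)-K_\om(0)$, and it is dominated by $E^\om_{0,1}(\overline az)$ because $\rho_\om(0)=1$.

The proof of Theorem~\ref{thm:main}(i) uses only that $L$ is the Laplace transform of a positive measure and that the kernel series converges. It therefore applies without change to rotation invariant measures, and to radial weights on $\C$ with unbounded support and finite moments. In particular, the same estimate holds for the kernels of all radial Fock spaces, with no condition on the Laplacian of the logarithm of the weight.

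Finally, we point out what is not proved here. The constants in the exponents on the two sides of Theorem~\ref{thm:main}(ii) are different, and we have not tried to optimize them. This does not matter for $\om\in\DD$, by Corollary~\ref{cor:doubling}. Outside $\DD$, our lower bounds concern the supremum over $\W_\e(\om)$ and its generic members, and the kernel of one particular weight may be smaller. Non-radial weights are beyond the reach of the method.

\begin{thebibliography}{99}

\bibitem{AP} H.~Arroussi and J.~Pau, \emph{Reproducing kernel estimates, bounded projections and duality on large weighted Bergman spaces}, J. Geom. Anal. 25 (2015), 2284--2312.

\bibitem{AH} S.~Asserda and A.~Hichame, \emph{Pointwise estimate for the Bergman kernel of the weighted Bergman spaces with exponential type weights}, C. R. Math. Acad. Sci. Paris 352 (2014), 13--16.

\bibitem{Ch91} M.~Christ, \emph{On the $\overline\partial$ equation in weighted $L^2$ norms in $\C^1$}, J. Geom. Anal. 1 (1991), 193--230.

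\bibitem{Ch13} M.~Christ, \emph{Off-diagonal decay of Bergman kernels: On a conjecture of Zelditch}, arXiv:1308.5644.

\bibitem{Hor} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, Berlin, 1983.

\bibitem{HLS} Z.~Hu, X.~Lv and A.~P.~Schuster, \emph{Bergman spaces with exponential weights}, J. Funct. Anal. 276 (2019), 1402--1429.

\bibitem{Ker} N.~Kerzman, \emph{The Bergman kernel function. Differentiability at the boundary}, Math. Ann. 195 (1972), 149--158.

\bibitem{LW} Y.~Li and Z.~Wang, \emph{Strong and weak-type estimates for radial weighted Bergman projections}, arXiv:2607.10742.

\bibitem{Lin} E.~Lindel\"of, \emph{Le calcul des r\'esidus et ses applications \`a la th\'eorie des fonctions}, Gauthier-Villars, Paris, 1905.

\bibitem{MO} J.~Marzo and J.~Ortega-Cerd\`a, \emph{Pointwise estimates for the Bergman kernel of the weighted Fock space}, J. Geom. Anal. 19 (2009), 890--910.

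\bibitem{PR} J.~\'A.~Pel\'aez and J.~R\"atty\"a, \emph{Two weight inequality for Bergman projection}, J. Math. Pures Appl. 105 (2016), 102--130.

\bibitem{PRWW} A.~Pennanen, J.~R\"atty\"a, S.~Wang and F.~Wu, \emph{Optimal off-diagonal upper estimates for Bergman reproducing kernels}, arXiv:2607.19959.

\bibitem{Per} A.~Per\"al\"a, \emph{Vanishing Bergman kernels on the disk}, J. Geom. Anal. 28 (2018), 1716--1727.

\bibitem{RW} J.~R\"atty\"a and S.~Wang, \emph{Moment characterizations for two-weight Bergman projection and Littlewood-Paley estimates}, arXiv:2612.32653.

\end{thebibliography}

\end{document}
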